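\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Circular-Arc Drawings of Planar Graphs\\ with Optimal Angular Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a vertex of degree $d$, some two edges of a drawing must enclose an angle of at most $2\pi/d$. Plane straight-line drawings cannot always come within a constant factor of this value. The known constructions with circular arcs use two arcs per edge to come within a constant factor, and three arcs per edge to attain the value exactly with smooth edges.

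We remove one arc from both results. First, every plane multigraph without loops has a plane drawing in which each edge is a smooth curve made of two circular arcs and all angles at the vertices have arbitrarily prescribed positive values. In particular, every planar graph has a smooth plane 2-Lombardi drawing, which settles a problem left open by Duncan et al. Second, every simple plane graph has a plane drawing with a \emph{single} circular arc per edge in which all angles at each vertex $v$ are at least $2\pi/(7\deg(v))$. In both results the number of arcs is optimal.
\end{abstract}

\section{Introduction}

The \emph{angular resolution} of a drawing is the smallest angle between two edges at a common vertex. A vertex $v$ has \emph{perfect angular resolution} if all angles between consecutive edges at $v$ equal $2\pi/\deg(v)$. A drawing is \emph{plane} if it has no crossings. Throughout, an \emph{arc} is a circular arc or a line segment.

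In this paper, we ask how many arcs per edge are needed to draw every planar graph without crossings and with the best possible angles. The question has two versions:
\begin{enumerate}[nosep,label=(\roman*)]
\item every angle at a vertex $v$ should be $\Omega(1/\deg(v))$;
\item every vertex should have perfect angular resolution, and all edges should be smooth.
\end{enumerate}
We show that the answers are one and two, respectively.

\paragraph{Angular resolution.}
Malitz and Papakostas~\cite{MP} used circle packings to show that planar graphs of maximum degree $d$ have plane straight-line drawings with angular resolution $\Omega(7^{-d})$. Garg and Tamassia~\cite{GT} found planar graphs that force angular resolution $O(\sqrt{\log d}/d^{3/2})$ in such drawings, and Miyata~\cite{Miyata} improved this to $O((\log d)^\varepsilon/d^{3/2})$. Hence, (i) cannot be achieved with straight edges.

Goodrich and Wagner~\cite{GW} achieved~(i) with polylines and with cubic B\'ezier curves, and Eppstein, Goodrich, and Illickan~\cite{EGI} did so with cubic curves of bounded curvature. Cheng, Duncan, Goodrich, and Kobourov~\cite{CDGK} achieved~(i) with two arcs per edge, and with three arcs if the edges have to be smooth. For one arc per edge, they showed that good angular resolution may require exponential area. This leaves open whether such a drawing always exists. Aichholzer et al.~\cite{Aich} optimize the angles of a triangulation with fixed vertex positions by bending its edges into arcs, using a linear program. We are not aware of any published bound for all planar graphs with one arc per edge that improves on the straight-line bound.

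\paragraph{Lombardi drawings.}
A drawing with one arc per edge and perfect angular resolution is a \emph{Lombardi drawing}~\cite{Lombardi}. Plane Lombardi drawings exist for planar graphs of maximum degree three~\cite{Epp}, for outerpaths~\cite{Polyarc}, and for cacti~\cite{EFO}. They fail to exist for some planar 3-trees~\cite{Polyarc} and some bipartite planar graphs~\cite{EppBip}. Duncan et al.~\cite{Polyarc} therefore introduced \emph{$k$-Lombardi drawings}, which allow $k$ arcs per edge; such a drawing is \emph{smooth} if every edge is continuously differentiable. They proved that every planar graph has a smooth plane 3-Lombardi drawing, and a plane 2-Lombardi drawing with sharp bends. They obtained smooth plane 2-Lombardi drawings for maximum degree three and left the general case open. The smooth orthogonal drawings of Alam et al.~\cite{Alam} cover 4-regular planar graphs, and Kindermann et al.~\cite{Knots} extended this to the 4-regular multigraphs that arise as knot and link diagrams.

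\paragraph{Lens regions.}
Our starting point is the central construction of Kindermann et al.~\cite{Knots}, which builds on work of Eppstein~\cite{Epp}. They augment a graph until it is polyhedral and take a primal-dual circle packing. Each edge of the medial graph is then drawn as an arc inside the \emph{lens region} where two circles overlap. The angles of the drawing can be read off from the angles of the lenses, and the drawing is plane because different edges occupy disjoint regions. Since the circles of a primal-dual packing cross at right angles, this construction is tied to vertices of degree four. We let the lens angles vary. By a theorem of Rivin~\cite{Rivin}, the possible lens angles are described by linear conditions, so the task becomes one of designing suitable edge weights.

\paragraph{Our Contributions.}
Section~\ref{sec:general} reduces both problems to triangulations and gives the lens construction for general angles. In Section~\ref{sec:two}, we apply it to a graph overlaid with its medial graph. This yields smooth two-arc drawings of all loopless plane multigraphs with arbitrarily prescribed angles (Theorem~\ref{thm:two}) and settles~(ii). In Section~\ref{sec:one}, we use lenses of angle slightly below $\pi/3$ to obtain one-arc drawings of all simple plane graphs in which every angle is at least $1/7$ of a prescribed value (Theorem~\ref{thm:one}). This settles~(i). Section~\ref{sec:negative} shows that, if the embedding is to be preserved, $1/7$ cannot be replaced by any constant above $4/7$.

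\section{General Observations}\label{sec:general}

A \emph{plane multigraph} is a finite multigraph without loops, together with an embedding in the plane. A \emph{corner} $(v;e,e')$ consists of a vertex $v$, an incident edge $e$, and the edge $e'$ that follows $e$ counterclockwise around $v$. An \emph{angle assignment} $\alpha$ gives every corner $c$ a value $\alpha(c)>0$ such that the values around each non-isolated vertex sum to $2\pi$. A \emph{triangulation} is a connected plane multigraph in which every face, including the outer one, is bounded by a cycle of length three. A graph is \emph{polyhedral} if it is simple, planar, and 3-connected. Every simple triangulation with at least four vertices is polyhedral.

Since our theorems allow arbitrary angle assignments, we can add edges to a graph and delete them again at the end.

\begin{lemma}\label{lem:augment}
Let $G$ be a plane multigraph with an angle assignment $\alpha$. Then the embedding of $G$ extends to a triangulation $T\supseteq G$ of minimum degree at least four that has an angle assignment $\alpha'\le\pi/2$ with the following property: for every corner $c$ of $G$, the values of $\alpha'$ on the corners of $T$ inside $c$ sum to $\alpha(c)$. If $G$ is simple, then so is $T$.
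\end{lemma}

\begin{proof}
We may assume that $G$ has at least two vertices. We first add edges between different components until the graph is connected. Every face is now bounded by a closed walk $v_1,\dots,v_k$ with $k\ge2$ and $v_i\ne v_{i+1}$, where indices are taken modulo $k$. In each face we insert a new cycle $a_1,b_1,\dots,a_k,b_k$ and join $v_i$ to $a_i$, $b_i$, and $a_{i+1}$. On the other side of the cycle we add a vertex adjacent to all of its vertices.

All faces of the resulting graph $T$ are triangles, all degrees are at least four, and no loops or parallel edges have been added. We choose a triangle within the outer face of $G$ as the outer face of $T$. Every corner $c$ of $G$ is split into at least four corners, and we divide $\alpha(c)$ equally among them. At all other vertices we use equal angles.
\end{proof}

We view the unit sphere as the boundary of the Klein model of hyperbolic space. An \emph{ideal polyhedron} is then a convex polyhedron with all vertices on the sphere. Dihedral angles are always measured hyperbolically. The following theorem, announced in~\cite{HRS}, is our main tool.

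\begin{theorem}[Rivin~\cite{Rivin}]\label{thm:rivin}
Let $H$ be a polyhedral graph with edge weights $\theta(e)\in(0,\pi)$ such that
\begin{enumerate}[nosep,label=\textup{(R\arabic*)}]
\item the weights of the edges at each vertex sum to $2\pi$, and
\item every simple cycle of the dual graph that does not bound a face has total weight greater than $2\pi$.
\end{enumerate}
Then $H$ is the graph of an ideal polyhedron with exterior dihedral angle $\theta(e)$ at every edge $e$.
\end{theorem}

Simple cycles of the dual correspond to minimal edge cuts, and facial cycles correspond to cuts around single vertices. Thus, (R2) holds if every cut of $H$ with at least two vertices on each side has weight greater than $2\pi$.

Let $P$ be an ideal polyhedron. Every supporting plane of $P$ through an edge or a face cuts off an open \emph{cap} of the sphere on the side away from $P$. A cap contains no vertex of $P$. We write $D_F$ for the cap of a face $F$. If the faces $F$ and $F'$ share an edge $e$, then the circles $\partial D_F$ and $\partial D_{F'}$ cross at the endpoints of $e$, and the \emph{lens} $D_F\cap D_{F'}$ has angle $\pi-\theta(e)$. Recall that stereographic projections and M\"obius transformations preserve circles and angles.

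The next lemma extends the lens construction of~\cite{Epp,Knots}, which is the case $\theta\equiv\pi/2$ and $x\equiv\pi/4$. The disjointness argument in its proof goes back to the decomposition of the sphere by maximal disks due to Thurston and to Kulkarni and Pinkall~\cite{KP}.

\begin{lemma}\label{lem:lens}
Let $H$ be a plane polyhedral graph with weights $\theta$ as in Theorem~\ref{thm:rivin}. For every edge $e$ with incident faces $F$ and $F'$, let $\theta(e)=x(e,F)+x(e,F')$ with both summands positive. Then $H$ has a plane drawing with the same embedding and one arc per edge in which every corner $(v;e,e')$, lying in a face $F$, has angle $x(e,F)+x(e',F)$.
\end{lemma}

\begin{proof}
Let $P$ be the polyhedron of Theorem~\ref{thm:rivin}. We draw $H$ on the sphere, placing its vertices at those of $P$. Let $e=pq$ be an edge. For a cap $D$ with $p,q\in\partial D$, let $\gamma_e(D)$ be the open arc from $p$ to $q$ inside $D$ that is orthogonal to $\partial D$. We call $D$ an \emph{$e$-cap} if its plane meets $P$ exactly in $e$.

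Consider the stereographic projection from $p$. It is a central projection, so it maps the cone of $P$ at $p$ to a convex polygon $Q$ whose vertices are the neighbors of $p$, in their cyclic order. The caps of the faces at $p$ become the outer half-planes of the sides of $Q$. In particular, the exterior angle of $Q$ at $q$ is $\theta(e)$. The $e$-caps become the outer half-planes of the lines that touch $Q$ only in $q$, and $\gamma_e(D)$ becomes the corresponding outer normal ray at $q$. Hence, the arcs $\gamma_e(D)$ of the $e$-caps fill the open wedge of angle $\theta(e)$ between $\gamma_e(D_F)$ and $\gamma_e(D_{F'})$, where $F$ and $F'$ are the faces at $e$.

We draw $e$ as the arc in this wedge that forms the angle $x(e,F)$ with $\gamma_e(D_F)$, and thus the angle $x(e,F')$ with $\gamma_e(D_{F'})$. Two arcs with common endpoints form the same angle at both ends, so this choice is the same for $p$ and for $q$. If $e$ and $e'$ are consecutive at $p$ on the face $F$, then $\gamma_e(D_F)$ and $\gamma_{e'}(D_F)$ project to parallel rays, as both are normal to the same side of $Q$. Therefore, the edges leave $p$ in their cyclic order, and the angle between $e$ and $e'$ is $x(e,F)+x(e',F)$.

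No edge passes through a vertex, since caps contain no vertices. Suppose that two different edges $e=pq$ and $e'=p'q'$, drawn as $\gamma_e(D)$ and $\gamma_{e'}(D')$, share an interior point $z$. We project stereographically from $z$. The caps $D$ and $D'$ become the complements of closed disks $B$ and $B'$, each of which contains all vertices. The arc $\gamma_e(D)$ passes through infinity and is orthogonal to $\partial B$, so $pq$ is a diameter of $B$. Likewise, $p'q'$ is a diameter of $B'$. Each disk contains a diameter of the other one, so they have the same radius, and then they coincide. Thus $D=D'$, which is impossible because a plane cannot meet $P$ exactly in $e$ and also exactly in $e'$.

Hence, the drawing is plane. As $H$ is 3-connected, its embedding on the sphere is unique up to reflection. We project from a point in the intended outer face and reflect if necessary.
\end{proof}

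\section{Plane 2-Lombardi Drawings of Planar Graphs}\label{sec:two}

Let $T$ be a triangulation of minimum degree at least four with an angle assignment $\alpha\le\pi/2$. We construct a weighted plane graph $H$ by overlaying $T$ with its medial graph. Every edge $e=uv$ is subdivided by a \emph{midpoint} $m_e$ into two \emph{spokes} $um_e$ and $vm_e$. For every corner $c=(v;e,e')$ we add a \emph{rim edge} $r_c=m_em_{e'}$ inside the face of $c$. Each face of $T$ is thereby split into three \emph{corner triangles} and one central triangle. The spokes at $v$ and the rim edges of the corners at $v$ form the \emph{wheel} $W_v$. The wheels partition the edges of $H$.

We define
\begin{equation}\label{eq:weights}
\theta(vm_e)=\frac{\alpha(c)+\alpha(c')}{2}
\qquad\text{and}\qquad
\theta(r_c)=\frac{\pi-\alpha(c)}{2},
\end{equation}
where in the first formula $c$ and $c'$ are the two corners at $v$ that contain $e$. All weights lie in $(0,\pi)$.

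\begin{lemma}\label{lem:wheels}
The graph $H$ is polyhedral, and the weights~\eqref{eq:weights} satisfy \textup{(R1)} and \textup{(R2)}.
\end{lemma}

\begin{proof}
No pair of edges of $T$ forms two different corners. Indeed, two such corners at the same vertex would force degree two, and two such corners at different vertices would make two sides of a triangular face parallel. Hence, $H$ is a simple triangulation and thus polyhedral. It also follows that no two faces of $T$ share two edges. So the dual of $T$ has no cycle of length at most two, that is, $T$ is 3-edge-connected. Further, $T-v$ is connected for every vertex $v$, since the faces at $v$ yield a closed walk through all neighbors of $v$ that avoids $v$.

The spokes at a vertex $v$ have total weight $2\pi$. A midpoint lies in two wheels, and in each of them it has one spoke and two rim edges, of total weight $\pi$. This proves (R1).

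Now consider a cut of $H$ with at least two vertices on each side. We claim that a wheel $W_v$ contributes at least $\pi$ to its weight if one of the spokes of $W_v$ is cut, and more than $\pi$ if at least two are cut. If all spokes are cut, then the wheel contributes $2\pi$. Otherwise, let $m_{e_1},\dots,m_{e_k}$ be a maximal run of consecutive midpoints of $W_v$ that the cut separates from $v$. Let $c_0,\dots,c_k$ be the corners at $v$ such that $e_i$ lies between $c_{i-1}$ and $c_i$. The $k$ spokes of the run and the two rim edges $r_{c_0}$ and $r_{c_k}$ are cut, and their total weight is
\[
\frac{\pi-\alpha(c_0)}2+\sum_{i=1}^{k}\frac{\alpha(c_{i-1})+\alpha(c_i)}2+\frac{\pi-\alpha(c_k)}2
=\pi+\sum_{i=1}^{k-1}\alpha(c_i).
\]
Different runs account for different edges, so the claim follows.

Suppose that the cut has weight at most $2\pi$. By the claim, only two cases remain.

\smallskip\noindent\textbf{Case 1.} All cut spokes belong to one wheel $W_v$. Since $T-v$ is connected, all vertices of $T-v$ lie on the same side. Every midpoint is joined to one of them by an uncut spoke. Thus, only $v$ can lie on the other side, a contradiction.

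\smallskip\noindent\textbf{Case 2.} Exactly two spokes are cut. Since $T$ is 3-edge-connected, all vertices of $T$ lie on the same side. A midpoint on the other side has both of its spokes cut, so there is at most one such midpoint, again a contradiction.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:two}
Let $G$ be a plane multigraph and let $\alpha$ be any angle assignment. Then $G$ has a plane drawing with the same embedding in which every edge is a smooth curve consisting of two arcs and every corner $c$ has angle exactly $\alpha(c)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:augment}, we may assume that $G$ is a triangulation $T$ as above. By Lemma~\ref{lem:wheels}, we can apply Lemma~\ref{lem:lens} to $H$. We split the weights as follows. A spoke gives $\alpha(c)/2$ to the corner triangle of each of its two corners $c$. A rim edge gives half of its weight to each side. We then delete the rim edges from the resulting drawing. This leaves a plane drawing of $T$ in which every edge consists of two spokes, each drawn as an arc.

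The angle at a corner $c$ of $T$ is $\alpha(c)/2+\alpha(c)/2=\alpha(c)$. It remains to check smoothness. Let $e$ be an edge, let $f$ be an incident face of $T$, and let $c$ and $c'$ be the corners of $f$ at the ends of $e$. On the side of $f$, the angle between the two spokes at $m_e$ is composed of three angles of the drawing of $H$. It equals
\[
\Bigl(\frac{\alpha(c)}2+\frac{\theta(r_c)}2\Bigr)+\Bigl(\frac{\theta(r_c)}2+\frac{\theta(r_{c'})}2\Bigr)+\Bigl(\frac{\theta(r_{c'})}2+\frac{\alpha(c')}2\Bigr)=\pi .
\]
Hence, the two arcs of $e$ join smoothly.
\end{proof}

Choosing $\alpha(c)=2\pi/\deg(v)$ for all corners $c$ at $v$ gives the following corollary. The number of arcs is optimal, since some planar graphs have no plane Lombardi drawing~\cite{Polyarc}.

\begin{corollary}\label{cor:two}
Every plane multigraph admits a smooth plane 2-Lombardi drawing with the same embedding.
\end{corollary}

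\section{Plane Drawings with One Arc per Edge}\label{sec:one}

We start from a straight-line drawing and bend its edges, as in~\cite{Aich}. The difficulty is that turning an edge at one endpoint also turns it at the other endpoint. We therefore need a drawing in which every edge has a constant amount of free angle, shared between its two ends. We obtain it by representing the vertices as circles that overlap in lenses of a fixed angle. Such circle patterns are due to Andreev and Thurston~\cite{Thurston}; we derive the form we need from Theorem~\ref{thm:rivin}.

In this section, $T$ is a simple triangulation with $n\ge4$ vertices. We write $(u;v,w)$ for the corner $(u;uv,uw)$. A \emph{cell} is the boundary cycle of a face of $T$, listed counterclockwise. In particular, the interior of the outer cell contains all inner faces.

\begin{lemma}\label{lem:slack}
Let $0<\Phi<\pi/3$. There are points $p_v$ for the vertices of $T$, an angle assignment $\psi$, and numbers $a(u,v)>0$ for the ordered pairs of adjacent vertices such that
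\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item for every cell $uvw$, the triangle $p_up_vp_w$ is non-degenerate and counterclockwise;
\item for every corner $c=(u;v,w)$, the counterclockwise angle from $p_up_v$ to $p_up_w$ is $\psi(c)$, and $\psi(c)>a(u,v)+a(u,w)$;
\item $a(u,v)+a(v,u)=\Phi$ for every edge $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be obtained from $T$ by adding a node $f$ in every face $f$ and joining it to the three vertices of that face. Let $\delta=\Phi$ on the edges of $T$ and $\delta=(\pi-\Phi)/2$ on the new edges. We give the dual of $K$, which is polyhedral, the weights $\theta=\pi-\delta$.

Every face of $K$ has one old and two new edges, so (R1) holds. All weights exceed $\pi/2$, so (R2) holds for cycles of length at least four. A 3-cycle of $K$ through a new node bounds a face, and any other 3-cycle has weight $3(\pi-\Phi)>2\pi$. Thus, Theorem~\ref{thm:rivin} gives an ideal polyhedron $P$ with one face, and hence one cap $D_x$, for each node $x$ of $K$. The caps of adjacent nodes $x,y$ overlap in a lens of angle $\delta(xy)$.

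Let $f_0$ be the node of the outer face. We claim that some point $\xi\in D_{f_0}$ lies in the closure of no other cap $D_x$. Apply a M\"obius transformation that takes $D_{f_0}$ to the unit disk and the three vertices of its face of $P$ to an equilateral triangle, and let $\xi$ correspond to the center. Each of the three neighboring caps meets the unit disk in a lens of angle less than $\pi/2$ along one third of the unit circle. The arc orthogonal to the unit circle with the same endpoints separates this lens from the center. So $\xi$ is not in the closure of a neighboring cap. Now, the faces of $P$ whose closed caps contain $\xi$ correspond to the vertices of a polar polytope of $P$ that lie in a closed half-space. Such vertices induce a connected subgraph of the polar polytope, whose graph is $K$. This proves the claim.

We project stereographically from $\xi$, and reflect if necessary to match the orientation of $T$. Every cap $D_x$ with $x\ne f_0$ becomes an ordinary disk; let $p_x$ be its center. The vertices of $P$ on $\partial D_x$ divide this circle into the arcs $\partial D_x\cap D_y$, one for each neighbor $y$ of $x$, in the cyclic order of the neighbors. Let $2a(x,y)>0$ be the central angle of this arc, so that
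\begin{equation}\label{eq:around}
\sum\nolimits_y a(x,y)=\pi .
\end{equation}
If $y\ne f_0$, then the ray from $p_x$ through $p_y$ bisects the arc. Moreover, $p_x$, $p_y$, and a crossing point of the two circles form a triangle with angles $a(x,y)$, $a(y,x)$, and $\pi-\delta(xy)$. Therefore,
\begin{equation}\label{eq:kite}
a(x,y)+a(y,x)=\delta(xy),
\end{equation}
which includes (iii). For a corner $c=(u;v,w)$ in the face $f$, we set
\[
\psi(c)=a(u,v)+2a(u,f)+a(u,w).
\]
Then (ii) holds, and $\psi$ is an angle assignment by~\eqref{eq:around}.

By~\eqref{eq:around} and~\eqref{eq:kite}, the three values of $\psi$ in an inner face $f$ sum to
\[
3\Phi+2\sum_{u\in f}\Bigl(\frac{\pi-\Phi}{2}-a(f,u)\Bigr)=3\Phi+3(\pi-\Phi)-2\pi=\pi .
\]
So each of them lies in $(0,\pi)$, which proves (i) for the inner cells. There are $2n-5$ inner faces and $n-3$ inner vertices. Hence, the values of $\psi$ on the inner corners of the three outer vertices sum to $(2n-5)\pi-2\pi(n-3)=\pi$. This proves (i) for the outer cell.
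\end{proof}

We now bend the edges. Let $\tau(u,v)=-\tau(v,u)$ be real numbers with $|\tau(u,v)|<\Phi$, given for all edges $uv$. We draw $uv$ as the arc from $p_u$ to $p_v$ whose tangent at $p_u$ is obtained by rotating the segment $p_up_v$ counterclockwise by $\tau(u,v)$. At $p_v$, the tangent is then rotated counterclockwise by $\tau(v,u)$, so the definition is symmetric. For a corner $c=(u;v,w)$, let
\begin{equation}\label{eq:phi}
\varphi(c)=\psi(c)+\tau(u,w)-\tau(u,v).
\end{equation}
The first part of the next proof is a special case of the analysis of arc-triangles in~\cite{EFO}.

\begin{lemma}\label{lem:bend}
If $\varphi(c)>0$ for all corners $c$, then the resulting drawing of $T$ is plane, has the same embedding, and has angle $\varphi(c)$ at every corner $c$.
\end{lemma}

\begin{proof}
Around each vertex, the values of $\varphi$ are positive and sum to $2\pi$. So the arcs leave the vertex in the correct order and with the stated angles.

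We first show that every cell $uvw$ is drawn as a simple counterclockwise curve. Let $\psi_u,\psi_v,\psi_w$ be the interior angles of the straight triangle, and let $\varphi_u=\psi_u+\tau(u,w)-\tau(u,v)$; define $\varphi_v$ and $\varphi_w$ cyclically. Each of these three numbers is a sum of values of $\varphi$ (a single one for an inner cell) and thus positive. By Lemma~\ref{lem:slack}, we have $\psi_u+\psi_v>a(u,v)+a(v,u)=\Phi$, so $\psi_w<\pi-\Phi$. The same bound holds for $\psi_u$ and $\psi_v$.

Let $C$ be the circle through $p_u,p_v,p_w$. By the inscribed angle theorem, the arc drawn for $uv$ forms the angle $\omega=\psi_w+\tau(u,v)$ with the arc of $C$ from $p_u$ to $p_v$ that avoids $p_w$. Here, positive angles point into $C$. For the edge $wu$, the corresponding angle is $\omega'=\psi_v+\tau(w,u)$. We have
\[
-\pi/2<\omega,\omega'<\pi\qquad\text{and}\qquad \omega+\omega'=\pi-\varphi_u<\pi .
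\]
In particular, $\varphi_u<2\pi$. Apply a M\"obius transformation that sends $p_u$ to infinity and the inside of $C$ to the upper half-plane, with $p_v$ to the left of $p_w$. The two edges become a ray from $p_v$ with direction $\pi-\omega$ and a ray from $p_w$ with direction $\omega'$. If $\omega,\omega'>0$, then the rays diverge because $\omega'<\pi-\omega$. If $\omega,\omega'\le0$, then the first ray points to the left and the second one to the right. Otherwise, one ray enters the open upper half-plane and the other one stays in the closed lower half-plane. In all cases the rays are disjoint, so the edges $uv$ and $wu$ share only $p_u$. By symmetry, the cell is a simple closed curve.

Let $t=\tau(u,v)+\tau(v,w)+\tau(w,u)$. The tangent of this curve turns by $-2t$ along the three arcs, and by $3\pi-(\varphi_u+\varphi_v+\varphi_w)=2\pi+2t$ at the three vertices. The total is $2\pi$, so the curve runs counterclockwise.

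For an inner face $f$, let $R_f$ be the open interior of its curve; for the outer face, let $R_f$ be the open exterior. The curves of the inner cells sum to the curve of the outer cell, since every inner edge is traversed once in each direction. Comparing winding numbers shows that every point outside the arcs lies in exactly one region $R_f$. As the regions are open, they are pairwise disjoint.

Finally, let $x$ be a vertex or an interior point of an edge of $T$, and let $z$ be its image in the drawing. The regions of the faces incident to $x$ cover a neighborhood of $z$, except for points on arcs: they occupy the two sides of the edge, or all sectors around the vertex. By disjointness, no other region has $z$ in its closure. Hence, $z$ determines the set of faces incident to $x$. In a simple triangulation with at least four vertices, this set determines the vertex or the edge. Since each single arc is simple, $z$ determines $x$. So the drawing is plane and its faces are the regions $R_f$.
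\end{proof}

We are now ready for the second main result.

\begin{theorem}\label{thm:one}
Let $G$ be a simple plane graph, let $\alpha$ be any angle assignment, and let $0<\lambda\le1/7$. Then $G$ has a plane drawing with the same embedding and one arc per edge in which every corner $c$ has angle at least $\lambda\alpha(c)$. Moreover, every arc forms an angle of less than $\lambda\pi$ with its chord.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:augment}, we may assume that $G$ is a simple triangulation $T$ with at least four vertices and that $\alpha\le\pi/2$. Let $\mu>0$ be the smallest value of $\alpha$. We apply Lemma~\ref{lem:slack} with $\Phi=(2\pi-\mu)/6<\pi/3$.

We first determine how far each vertex $u$ would have to turn its edges in order to realize $\alpha$. Since both $\alpha$ and $\psi$ sum to $2\pi$ around $u$, there are numbers $s(u,v)$ for the neighbors $v$ of $u$ with
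\begin{equation}\label{eq:s}
s(u,w)-s(u,v)=\alpha(c)-\psi(c)\qquad\text{for every corner } c=(u;v,w).
\end{equation}
The difference of any two of these numbers is the sum of $\alpha-\psi$ over a proper subset of the corners at $u$. It is therefore at most $2\pi-\mu=6\Phi$. After adding a constant to all numbers at $u$, we may assume that $|s(u,v)|\le3\Phi$.

The two endpoints of an edge $uv$ will in general ask for incompatible rotations. We scale both requests by $\lambda$ and take a weighted average that favors the endpoint with less free angle:
\[
\tau(u,v)=\lambda\,\frac{a(v,u)\,s(u,v)-a(u,v)\,s(v,u)}{\Phi}.
\]
Then $\tau(v,u)=-\tau(u,v)$. As $a(u,v)+a(v,u)=\Phi$, we have $|\tau(u,v)|\le3\lambda\Phi$, which is smaller than both $\Phi$ and $\lambda\pi$. Moreover,
\begin{equation}\label{eq:error}
|\tau(u,v)-\lambda s(u,v)|=\lambda\,a(u,v)\,\frac{|s(u,v)+s(v,u)|}{\Phi}\le6\lambda\,a(u,v)\le(1-\lambda)\,a(u,v),
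\end{equation}
where the last step uses $\lambda\le1/7$. For every corner $c=(u;v,w)$, combining \eqref{eq:phi}, \eqref{eq:s}, \eqref{eq:error}, and Lemma~\ref{lem:slack}(ii) gives
\begin{align*}
\varphi(c)&\ge\psi(c)+\lambda\bigl(\alpha(c)-\psi(c)\bigr)-(1-\lambda)\bigl(a(u,v)+a(u,w)\bigr)\\
&=\lambda\alpha(c)+(1-\lambda)\bigl(\psi(c)-a(u,v)-a(u,w)\bigr)>\lambda\alpha(c).
\end{align*}
By Lemma~\ref{lem:bend}, the drawing is plane and has the angles $\varphi$.
\end{proof}

\begin{corollary}\label{cor:one}
Every simple plane graph has a plane drawing with the same embedding and one arc per edge in which all angles at each vertex $v$ are at least $2\pi/(7\deg(v))$. Hence, the worst-case angular resolution of plane one-arc drawings of planar graphs of maximum degree $d$ is $\Theta(1/d)$.
\end{corollary}

Theorem~\ref{thm:one} also shows that very little bending is needed to escape the upper bounds for straight-line drawings~\cite{GT,Miyata}. For every fixed $\varepsilon>0$, arcs that deviate from their chords by an angle of at most $\varepsilon$ already give angular resolution $\Omega(1/d)$.

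\section{A Negative Result}\label{sec:negative}

Knot and link diagrams have plane one-arc drawings whose angles are arbitrarily close to perfect~\cite{Knots}. For general plane graphs, losing a constant factor is unavoidable. To show this, we use one of the inequalities of Eppstein, Frishberg, and Osegueda.

\begin{property}[\cite{EFO}]\label{prop:triangle}
If a simple closed curve consists of three arcs and has interior angles $\varphi_u,\varphi_v,\varphi_w$, then $\varphi_w<\pi+\varphi_u+\varphi_v$.
\end{property}

\begin{theorem}\label{thm:upper}
For every $d\ge18$, there is a simple plane graph of maximum degree $d$ such that every plane drawing with the same embedding and one arc per edge has angular resolution less than $8\pi/(7d-19)$.
\end{theorem}

\begin{proof}
Let $T$ be the simple triangulation on the vertices $1,\dots,n$ in which $i$ and $j$ are adjacent if $0<|i-j|\le3$. Its maximum degree is at most six. On each side of each edge $uv$, we add a new vertex $w$ adjacent to $u$ and $v$, and call the bounded triangle $uvw$ an \emph{ear} with \emph{tip} $w$. There are $6n-12$ ears, with disjoint interiors. We attach $d-2$ leaves to each tip, inside its ear. The vertices of $T$ now have degree at most $18$, and we raise their degrees to $d$ by attaching leaves outside the ears.

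Consider a drawing with angular resolution $\rho$. Every ear has an angle of at least $(d-1)\rho$ at its tip. At each vertex of $T$, at least $d-12$ corners lie outside the ears. Summing Property~\ref{prop:triangle} over all ears gives
\[
(6n-12)\bigl((d-1)\rho-\pi\bigr)<n\bigl(2\pi-(d-12)\rho\bigr),
\quad\text{that is,}\quad
\rho<\frac{(8n-12)\pi}{(6n-12)(d-1)+n(d-12)}.
\]
The last bound tends to $8\pi/(7d-18)$ as $n$ grows, so any sufficiently large $n$ proves the theorem.
\end{proof}

\section{Conclusion and Open Problems}

We have determined how many circular arcs per edge are needed to draw planar graphs with optimal angles. One arc gives angles within a constant factor of any prescribed values, and two smoothly joined arcs give these values exactly. Both constructions preserve the embedding. They come with no bound on the area, and for one arc per edge exponential area can be necessary~\cite{CDGK}. We close with three questions.

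\begin{question}
What is the best constant in Theorem~\ref{thm:one}? By Theorem~\ref{thm:upper}, it lies between $1/7$ and $4/7$.
\end{question}

\begin{question}
Does every planar graph have a smooth plane 2-Lombardi drawing of polynomial area?
\end{question}

\begin{question}
Can the drawings of Corollaries~\ref{cor:two} and~\ref{cor:one} be obtained by a combinatorial algorithm that does not compute a circle pattern?
\end{question}

\end{document}
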